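\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{redrule}{Rule}
\newtheorem{observation}{Observation}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating and computing clique-width\\ in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The treewidth, rank-width and NLC-width of an $n$-vertex graph can all be computed in time $2^{O(n)}$. For clique-width this is open. The best bounds known to us are time $(2k+1)^n n^{O(1)}$ for deciding whether the clique-width is at most $k$, and ratio $2$ for approximating it in time $2^{O(n)}$. We improve both. Our main result is that every constant ratio above $1$ can be achieved in single-exponential time: we give a $(1+\eps)$-approximation with running time $(2/\eps)^{O(n)}$. It transfers the compatible colorings that Heggernes et al.\ introduced for edge contraction problems to the label classes of an expression. We also decide exactly whether the clique-width is at most $k$ in time $3^n n^{O(k)}$, which is $2^{O(n)}$ for all $k=O(n/\log n)$, and we compute it exactly in time $2^{O(n)}$ on graphs of bounded degree. An exact $2^{O(n)}$ time algorithm for all graphs is not obtained.
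\end{abstract}

\section{Introduction}

In the {\sc Clique-Width} problem we are given a graph $G$ and an integer $k$, and we must decide whether $G$ can be built with $k$ vertex labels by disjoint unions, relabelings, and complete joins between two labels~\cite{CO00}. Such a construction is called a $k$-expression. Once it is available for a fixed $k$, a large family of hard problems can be solved in linear time~\cite{CMR00}. Finding it is another matter. Fellows et al.~\cite{FRRS09} proved that {\sc Clique-Width} is NP-complete. The case $k\le 3$ is solvable in polynomial time~\cite{CHLRR12}, and the approximation algorithm of Oum and Seymour~\cite{OS06} uses a number of labels exponential in the optimum.

It is therefore natural to ask for a {\em single-exponential} algorithm, that is, one with running time $c^n$ on $n$-vertex graphs for an absolute constant $c$. Such algorithms exist for treewidth~\cite{BFKKT12}, rank-width~\cite{Oum09} and NLC-width~\cite{MU10}. All of them are dynamic programs with one table entry per vertex subset. For clique-width, a partial solution also carries a partition of the subset into label classes. Wahlstr\"om~\cite{Wah11} finds a $k$-expression in time $(2k+1)^n n^{O(1)}$, which is single-exponential only for bounded $k$. Clique-width lies between NLC-width and twice NLC-width~\cite{Joh98}, so the algorithm of M\"uller and Urner~\cite{MU10} gives a $2$-approximation in time $3^n n^{O(1)}$. To our knowledge these are the best bounds of their kind, and it has been open whether any ratio below $2$ can be reached in single-exponential time.

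Heggernes, van 't Hof, L\'ev\^eque, Lokshtanov and Paul~\cite{HHLLP} faced a similar obstacle when contracting graphs to paths and trees, where a solution is a partition of the vertices into {\em witness sets}. Building on color coding~\cite{AYZ95}, they guess a coloring instead of the partition. The coloring is {\em compatible} if the witness sets are monochromatic and those that could be confused receive different colors. Its monochromatic components then reveal a solution, up to a local problem that is solved separately. The method has since been applied to contraction to cacti~\cite{KMT23}. We apply it to label classes. Two label classes can be confused only if they have the same neighbors in the part of the graph that is still to be built, so this relation takes the place of adjacency. We cannot bound the number of colors. We show instead that, at the price of a few extra labels, the {\em average} color can be bounded by a constant.

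This leads to a $(1+\eps)$-approximation with running time $(2/\eps)^{O(n)}$ (Theorem~\ref{thm:approx}). The local problem is to decide which classes share a label at a disjoint union. We call it {\sc Symmetric Matching} and solve it in single-exponential time, again with compatible colorings (Theorem~\ref{thm:matching}). We then show that a label class can be described, well enough for all later purposes, by just two vertices. This gives exact algorithms with running time $3^n n^{O(k)}$ (Theorem~\ref{thm:exact}), and $(\Delta+2)^{O(n)}$ on graphs of maximum degree $\Delta$ (Theorem~\ref{thm:degree}). All our algorithms are deterministic. Thus the single-exponential question is settled for approximation within any constant ratio above $1$. For exact computation it is settled when the clique-width is $O(n/\log n)$ or the degree is bounded, and it remains open otherwise.

Several of our tools are known. Descriptions of expressions by nested partitions appear in~\cite{CHMPR15,HS15}. Our algorithm for {\sc Symmetric Matching} follows the combinatorial approach to graph isomorphism: individualizing vertices, refining colors and passing to components, as in the work of Goldberg~\cite{Gol83} and of Corneil and Goldberg~\cite{CG84}; reducing degrees, as in Zemlyachenko's method~\cite{ZKT85}; and complementing dense pairs of color classes, as in~\cite{KSS15}.

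\section{Definitions and notation}

We work with simple undirected graphs. The input graph is $G=(V,E)$, and $n=|V|\ge 2$. We write $N(v)$ for the set of neighbors of $v$, and $N(S)=\bigcup_{v\in S}N(v)\setminus S$. A set $S$ is {\em complete} to a set $T$ if every vertex of $S$ is adjacent to every vertex of $T$. A {\em coloring} is any map from a set of vertices to the positive integers; it need not be proper. Logarithms are binary.

A {\em $k$-expression} builds a graph with labels from $\{1,\ldots,k\}$ by four operations: creating a labeled vertex, taking a disjoint union, changing every label $a$ to $b$, and the operation $\eta_{a,b}$, for $a\ne b$, which adds all edges between labels $a$ and $b$. A {\em label class} is a nonempty set consisting of all vertices with one label. Permuting the names of the labels throughout an expression does not change the graph that it builds. The {\em clique-width} $\cw(G)$ is the least $k$ for which $G$ has a $k$-expression. It is at most $n$.

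Let $X\subseteq V$ be nonempty. The {\em groups} of $X$ are the classes of the equivalence relation on $X$ given by $N(u)\setminus X=N(v)\setminus X$. If $X\subseteq U$, then each group of $X$ lies in a group of $U$. A {\em region} of $X$ is a nonempty subset of a group of $X$. Let $X$ and $Y$ be disjoint, let $R$ be a region of $X$, and let $S$ be a region of $Y$. If there is an edge between $R$ and $S$, then $R$ is complete to $S$, and we write $R\sim S$. Whether $R\sim S$ holds depends only on the groups containing $R$ and $S$.

Fix a $k$-expression of $G$. The vertex sets of its subexpressions are its {\em nodes}. They form a binary tree with root $V$ whose leaves are the singletons. An inner node $U$ is created by a disjoint union of its two children $X$ and $Y$. Let ${\cal W}_X$ and ${\cal W}_Y$ be the sets of label classes of the two operands of this union, and let $M_U$ be the set of pairs $(W,Z)\in{\cal W}_X\times{\cal W}_Y$ that have the same label. For the root we put ${\cal W}_V=\{V\}$. Borrowing the term of~\cite{HHLLP}, we call the members of these partitions {\em witness sets}.

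\begin{observation}
\label{obs:witness}
Let $U$ be an inner node of a $k$-expression of $G$, with children $X$ and $Y$.
\begin{enumerate}
\item[(1)] The members of ${\cal W}_X$ are regions of $X$, and those of ${\cal W}_Y$ are regions of $Y$.
\item[(2)] Every $W\in{\cal W}_X\cup{\cal W}_Y$ lies in a member $W^+$ of ${\cal W}_U$. If $(W,Z)\in M_U$, then $W^+=Z^+$.
\item[(3)] $|{\cal W}_X|+|{\cal W}_Y|-|M_U|\le k$. In particular, $|{\cal W}_X|,|{\cal W}_Y|\le k$.
\item[(4)] If $(W,Z)\in M_U$, then $W$ is complete to $N(Z)\cap X$, and $Z$ is complete to $N(W)\cap Y$.
\item[(5)] If $(W,Z),(W',Z')\in M_U$, then $W\sim Z'$ if and only if $W'\sim Z$.
\end{enumerate}
\end{observation}

\begin{proof}
Vertices that share a label continue to do so in the rest of the expression, which gives (2). Item (3) counts the labels in use just after the union. An edge $uv$ with $u\in X$ and $v\notin X$ is created by an operation $\eta_{a,b}$ that comes after the union. Hence $v$ is adjacent to every vertex that has the label of $u$ just after the union. If $v\in Y$, then the whole label class of $u$ at that moment is complete to the whole label class of $v$. The same holds with $X$ and $Y$ exchanged. Items (1), (4) and (5) follow.
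\qed
\end{proof}

\section{\sc Symmetric Matching}
\label{sec:matching}

An instance of {\sc Symmetric Matching} consists of a bipartite graph $B$ with sides $A$ and $A'$, each of size $p$, and a set $L\subseteq A\times A'$ of {\em allowed} pairs, which need not be edges. A {\em solution} is a set $M\subseteq L$ of pairs that partition $A\cup A'$ and satisfy
\[
ab'\in E(B)\iff a'b\in E(B)\qquad\text{for all }(a,b),(a',b')\in M .
\]
Equivalently, exchanging the two vertices of every pair of $M$ is an automorphism of $B$. The problem contains the NP-complete {\sc Star System} problem~\cite{Lal81}, so an isomorphism test does not suffice. In this section we replace the $p!$ trials of brute force by $2^{O(p)}$. We begin with a reduction rule, and then analyze a branching step.

A coloring $\phi$ of $B$ is {\em compatible} with $M$ if every pair of $M$ is monochromatic. We consider instances $(B,L,\phi)$ in which only solutions compatible with $\phi$ count; at the start, $\phi$ is constant. The {\em cells} of color $i$ are the sets $A_i=\phi^{-1}(i)\cap A$ and $A'_i=\phi^{-1}(i)\cap A'$. The coloring is {\em balanced} if $|A_i|=|A_i'|$ for every color $i$ in use, and we then denote this number by $s_i$. It is {\em stable} if all vertices of color $i$ have the same number $d_{ij}$ of neighbors of color $j$, for all $i$ and $j$. For a stable balanced coloring, counting the edges between $A_i$ and $A'_j$ gives
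\begin{equation}
\label{eq:double}
s_i\,d_{ij}=s_j\,d_{ji}.
\end{equation}

\begin{redrule}
\label{rule:reduce}
As long as $\phi$ is not stable, split every color class according to the numbers of neighbors that its vertices have in each color class. If the resulting coloring is not balanced, reject. Otherwise, for all ordered pairs $(i,j)$ with $d_{ij}>s_j/2$ simultaneously, exchange edges and non-edges between $A_i$ and $A'_j$.
\end{redrule}

An instance is {\em reduced} if its coloring is stable and balanced, and $d_{ij}\le s_j/2$ for all $i$ and $j$.

\begin{lemma}
\label{lem:safe}
Rule~\ref{rule:reduce} takes polynomial time. If it rejects, then the instance has no solution. Otherwise it returns a reduced instance with the same solutions.
\end{lemma}

\begin{proof}
There are at most $2p$ rounds of splitting. An automorphism that preserves the colors before a round also preserves them after it, so splitting does not change the set of solutions. A coloring that is compatible with a solution is balanced. By (\ref{eq:double}), the condition $d_{ij}>s_j/2$ is symmetric in $i$ and $j$. Hence, for monochromatic pairs $(a,b)$ and $(a',b')$, the last step changes the adjacency of both $ab'$ and $a'b$, or of neither. So it preserves the solutions too. It replaces each $d_{ij}>s_j/2$ by $s_j-d_{ij}$, and the result is reduced.
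\qed
\end{proof}

Let $g(s)=2+\log s$. The {\em measure} of an instance with a balanced coloring is
\[
\mu=\sum_i\bigl(3s_i-g(s_i)\bigr),
\]
where the sum is over the colors in use. We have $0\le\mu\le 3p$. For integers $1\le t\le y/2$,
\begin{equation}
\label{eq:split}
g(t)+g(y-t)-g(y)=2+\log t+\log\frac{y-t}{y}\ge 1+\log t .
\end{equation}
In particular, $g$ is subadditive. We shall use the following consequences, in which all colorings are assumed to be balanced.
\begin{enumerate}
\item[(a)] Refining the coloring does not increase $\mu$.
\item[(b)] Suppose that an old cell of size $y$ contains a set $T$ that is a union of cells of the refined coloring, with $1\le |T|\le y/2$. Then $\mu$ drops by at least $1+\log|T|$.
\item[(c)] Deleting $q$ vertices from each side lowers $\mu$ by at least $q$.
\end{enumerate}
Items (a) and (b) follow from (\ref{eq:split}). Item (c) holds because $3s-g(s)$ equals $1$ for $s=1$, and grows by at least $2$ whenever $s$ grows by $1$.

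\begin{lemma}
\label{lem:branch}
Let $(B,L,\phi)$ be a reduced instance with $p\ge2$, such that $B$ has at most two connected components. In polynomial time we can find a color $i$ and a vertex $v\in A_i$ with the following property. For every $w\in A'_i$, if we give $v$ and $w$ a common new color and apply Rule~\ref{rule:reduce}, then either the rule rejects or the measure drops by at least $\max\{1,\frac14\log s_i\}$.
\end{lemma}

\begin{proof}
If $s_j=1$ for some color $j$, then $d_{hj}=0$ for all $h$, so both vertices of color $j$ are isolated. As $p\ge 2$, the graph would have at least three components. Hence $s_j\ge2$ for all $j$.

We specify $i$ and $v$ below. Fix any $w\in A_i'$ for which the rule does not reject, and let $\psi$ be the coloring that it computes. Then $\psi$ is balanced and refines $\phi$. It is stable with respect to $B$, and $\{v\}$ is one of its cells. The numbers $s_j$ and $d_{hj}$ always refer to $\phi$. Item (b) with $T=\{v\}$ shows that the measure drops by at least $1$. This proves the lemma when $s_i\le16$. When $s_i>16$, it suffices to find a set $T$ as in (b) with $|T|\ge s_i^{1/4}$.

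Suppose first that $d_{ij}\ge s_i^{1/4}$ for some colors $i$ and $j$. Choose this $i$ and any $v\in A_i$, and let $T$ be the set of neighbors of $v$ in $A'_j$. Since $\psi$ is stable and $\{v\}$ is a cell, $T$ is a union of cells of $\psi$. Its size is $d_{ij}$, which lies between $s_i^{1/4}$ and $s_j/2$, as required.

Now suppose that $d_{hj}<s_h^{1/4}$ for all $h$ and $j$. Choose $i$ so that $s=s_i$ is minimum. Let $K$ be a component of $B$ that contains at least half of $A_i$, and choose $v\in K\cap A_i$. We may assume that $s>16$. Put $\tau=s^{1/4}$, and let $t(u)$ be the size of the cell of $\psi$ that contains $u$.

Assume that $t(u)<\tau$ for all $u\in K$. Then $A_i$ contains cells of $\psi$ of size less than $\tau$ that together have at least $s/2\ge 2\tau$ vertices. Adding such cells one at a time, we obtain a set $T$ with $\tau\le|T|<2\tau\le s/2$, and we are done.

Otherwise, since $t(v)=1<\tau$ and $K$ is connected, there is an edge $uu'$ with $t(u)<\tau\le t(u')$. Let $h=\phi(u)$ and $j=\phi(u')$, and let $T$ be the cell of $\psi$ containing $u'$. By the stability of $\psi$, every vertex of $T$ has a neighbor in the $\psi$-cell of $u$. Each vertex of that cell has at most $d_{hj}$ neighbors in $T$. Moreover, $d_{hj}\ge1$, so (\ref{eq:double}) gives $s_h\le s_jd_{jh}<s_j^{5/4}$. Using $s_j\ge s>16$, we conclude that
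\[
\tau\le|T|\le t(u)\,d_{hj}<s^{1/4}s_h^{1/4}<s_j^{1/4+5/16}=s_j^{9/16}\le s_j/2 .
\]
Thus $T$ has the required size.
\qed
\end{proof}

\begin{theorem}
\label{thm:matching}
{\sc Symmetric Matching} can be solved in time $2^{12p}\,p^{O(1)}$. If there is a solution, then one is found within this time.
\end{theorem}

\begin{proof}
We describe a recursive algorithm. Rule~\ref{rule:reduce} is applied to every instance as soon as it is created, and we recurse only on those that are not rejected. Instances with $p\le1$ are solved directly. Let $p\ge 2$, and let $m$ be the number of components of $B$.

If $m\le2$, take $i$ and $v$ from Lemma~\ref{lem:branch}. For every $w\in A'_i$, create an instance in which $v$ and $w$ have a common new color. Every solution pairs $v$ with some $w\in A_i'$, so the current instance has a solution if and only if one of the new instances does.

If $m\ge3$, create the instance induced by $K$ for every component $K$, and the instance induced by $K\cup K'$ for every two components $K$ and $K'$. A solution defines an automorphism of order two, which maps each component to itself or exchanges it with another. Hence it splits into solutions of such instances. Conversely, suppose that the components can be partitioned into singles and couples whose instances have solutions. There are no edges between different parts of this partition, so the union of these solutions is a solution. To find such a partition, form the graph whose vertices are the components and whose edges are the solvable couples. We need a matching that covers every component that is not solvable alone. This is a maximum weight matching problem, where the weight of an edge is the number of its ends that must be covered, and it takes polynomial time~\cite{Edm65}.

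We claim that the recursion tree of a reduced instance of measure $\mu$ has at most $16^{\mu}$ leaves. This is clear if there are no recursive calls. If $m\le 2$, there are at most $s_i$ calls, and by induction each has at most $16^{\mu-\frac14\log s_i}=16^\mu/s_i$ leaves. If $m\ge3$, there are at most $m(m+1)/2$ calls. Each omits at least $m-2$ vertices, equally many from both sides. By (a) and (c), its measure is at most $\mu-\lceil (m-2)/2\rceil$. The claim follows, because $m(m+1)/2\le16^{\lceil(m-2)/2\rceil}$ for $m\ge3$.

The measure is at most $3p$ and drops by at least $1$ in every call. So the tree has depth at most $3p$ and at most $2^{12p}$ leaves. The work at each node is polynomial.
\qed
\end{proof}

\section{Approximating {\sc Clique-Width}}
\label{sec:approx}

Even when the tree of nodes is prescribed, minimizing the number of labels is NP-hard~\cite{MU10}. Our algorithm must therefore search for both the tree and the witness sets. In this section we first set up a dynamic program that works with any given lists of candidate states. We then obtain short lists from compatible colorings.

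A {\em guide} of a nonempty set $X\subseteq V$ is a multiset ${\cal R}$ of regions of $X$ whose union is $X$. Its members may overlap, and repeated members are treated as different objects. A $k$-expression {\em follows} ${\cal R}$ if it builds $G[X]$ and each of its final label classes lies in a member of ${\cal R}$.

Let $X$ and $Y$ be disjoint, and let ${\cal R}$, ${\cal S}$ and ${\cal T}$ be guides of $X$, $Y$ and $X\cup Y$, respectively. A pair $(R,S)\in{\cal R}\times{\cal S}$ is {\em allowed} if $R$ is complete to $N(S)\cap X$, $S$ is complete to $N(R)\cap Y$, and $R\cup S$ lies in a member of ${\cal T}$. No vertex is adjacent to itself, so $R\not\sim S$ for every allowed pair. We say that ${\cal R}$ and ${\cal S}$ {\em $k$-fit} ${\cal T}$ if there is a matching $M\subseteq{\cal R}\times{\cal S}$ such that the following hold:
\begin{enumerate}
\item[{\bf (F1)}] every member of ${\cal R}$ or ${\cal S}$ lies in a member of ${\cal T}$;
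\item[{\bf (F2)}] every pair of $M$ is allowed;
\item[{\bf (F3)}] for all $(R,S),(R',S')\in M$, we have $R\sim S'$ if and only if $R'\sim S$;
\item[{\bf (F4)}] $|{\cal R}|+|{\cal S}|-|M|\le k$.
\end{enumerate}

\begin{lemma}
\label{lem:join}
Suppose that ${\cal R}$ and ${\cal S}$ $k$-fit ${\cal T}$ via a matching $M$. Given $M$ and $k$-expressions that follow ${\cal R}$ and ${\cal S}$, we can construct a $k$-expression that follows ${\cal T}$ in polynomial time, adding $O(k^2)$ operations.
\end{lemma}

\begin{proof}
Assign every final label class of the first expression to a member of ${\cal R}$ that contains it. Use relabelings to merge the classes assigned to the same member. This gives pairwise disjoint sets $X_R\subseteq R$, for $R\in{\cal R}$, such that the nonempty ones are the label classes. Define the sets $Y_S\subseteq S$ in the same way.

By (F4), we can reserve a separate label for each pair of $M$ and for each unmatched member of ${\cal R}$ or ${\cal S}$. Permute the label names in each of the two expressions so that every $X_R$ and every $Y_S$ has the label reserved for it, and take the disjoint union. It remains to add the edges of $G$ between $X$ and $Y$.

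Consider such an edge, say between $X_R$ and $Y_S$. Then $R\sim S$, so $(R,S)\notin M$, and the two sets have different labels $a$ and $b$. We show that $\eta_{a,b}$ adds only edges of $G$. The class with label $a$ consists of $X_R$, together with $Y_{S'}$ if $(R,S')\in M$ for some $S'$. The class with label $b$ consists of $Y_S$, together with $X_{R'}$ if $(R',S)\in M$ for some $R'$. There are at most four pairs of sets to check.
\begin{itemize}
\item $X_R$ is complete to $Y_S$, since $R\sim S$.
\item $X_{R'}$ is complete to $X_R$, since $(R',S)$ is allowed and $X_R\subseteq N(S)\cap X$.
\item $Y_{S'}$ is complete to $Y_S$, since $(R,S')$ is allowed and $Y_S\subseteq N(R)\cap Y$.
\item $X_{R'}$ is complete to $Y_{S'}$, by (F3) applied to $(R,S')$ and $(R',S)$.
\end{itemize}
Applying all such operations $\eta_{a,b}$ yields $G[X\cup Y]$. By (F1) and (F2), every label class lies in a member of ${\cal T}$.
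\qed
\end{proof}

A {\em $k$-plan} is a binary tree of vertex sets with a guide for each set, subject to the following conditions. The root is $V$, and the leaves are the singletons. The two children of an inner node partition it, and their guides $k$-fit its guide.

\begin{lemma}
\label{lem:dp}
Let $k\le 2n$. Suppose that, for every nonempty $X\subseteq V$, we are given a list ${\mathbb F}(X)$ of at most $F$ guides of $X$, each with at most $k$ members. In time $3^n\,2^{14k}F^3n^{O(1)}$ we can decide whether there is a $k$-plan that takes all its guides from these lists, and if so, construct a $k$-expression of $G$.
\end{lemma}

\begin{proof}
We first test whether given guides ${\cal R}$ and ${\cal S}$ $k$-fit a given guide ${\cal T}$. Condition (F1) is checked directly. We try all ways of choosing the matched members of ${\cal R}$ and of ${\cal S}$, equally many from each, so that (F4) holds. There are at most $2^{2k}$ ways. For each of them, (F2) and (F3) form an instance of {\sc Symmetric Matching} with $p\le k$, whose edges are given by $\sim$. By Theorem~\ref{thm:matching}, the whole test takes time $2^{14k}n^{O(1)}$.

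Now mark all listed guides of singletons. Process the other sets $U$ in order of increasing size. Mark ${\cal T}\in{\mathbb F}(U)$ if there are a partition of $U$ into nonempty sets $X$ and $Y$, and marked guides of $X$ and $Y$, that $k$-fit ${\cal T}$. This takes at most $3^nF^3$ tests. The required plan exists if and only if some guide of $V$ is marked, and in that case it is recovered by backtracking. A one-vertex expression follows every guide of its vertex set. Applying Lemma~\ref{lem:join} from the leaves to the root therefore gives a $k$-expression of $G$.
\qed
\end{proof}

By Observation~\ref{obs:witness}, the partitions ${\cal W}_X$ of a $k$-expression form a $k$-plan. We cannot afford to list all partitions, so we describe them by colorings. Let ${\cal Q}$ be a partition of $X$ into regions. A coloring $\phi$ of $X$ is {\em compatible} with ${\cal Q}$ if {\bf (1)} every member of ${\cal Q}$ is monochromatic, and {\bf (2)} different members of ${\cal Q}$ in the same group have different colors. The {\em monochromatic components} of $\phi$ are the nonempty intersections of a group of $X$ with a color class. If $\phi$ is compatible with ${\cal Q}$, then its monochromatic components are exactly the members of ${\cal Q}$. The {\em weight} of $\phi$ is $\sum_{v\in X}\phi(v)$.

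A large group with many witness sets may force a large weight. The next lemma shows that we can ignore the witness sets in all large groups, at a cost of one label per group.

\begin{lemma}
\label{lem:light}
Let $0<\eps\le1$, let $\cw(G)\le k$, and let $r=\lfloor\eps k\rfloor$. There is a $(k+r)$-plan in which every guide is a partition with at most $k$ members that has a compatible coloring of weight at most $2n/\eps$.
\end{lemma}

\begin{proof}
Fix a $k$-expression of $G$, and use its tree of nodes. Call a group {\em large} if it has more than $n/(r+1)$ vertices, and {\em small} otherwise. For a node $X$, let ${\cal Q}_X$ consist of the large groups of $X$ and of those members of ${\cal W}_X$ that lie in small groups. This is a partition of $X$ into at most $k$ regions, and every member of ${\cal W}_X$ lies in one of them.

Let $U$ be an inner node with children $X$ and $Y$. We show that ${\cal Q}_X$ and ${\cal Q}_Y$ $(k+r)$-fit ${\cal Q}_U$. Take $Q\in{\cal Q}_X$, and let $\Gamma$ be the group of $U$ containing it. If $\Gamma$ is large, then $\Gamma\in{\cal Q}_U$. If $\Gamma$ is small, then so is the group of $X$ containing $Q$. In that case $Q\in{\cal W}_X$ and $Q\subseteq Q^+\in{\cal Q}_U$. The same argument applies to ${\cal Q}_Y$, so (F1) holds.

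Let $M$ consist of those pairs $(W,Z)\in M_U$ for which $W$ lies in a small group of $X$ and $Z$ lies in a small group of $Y$. Items (2), (4) and (5) of Observation~\ref{obs:witness} give (F2) and (F3). Let $\ell$ be the total number of large groups of $X$ and of $Y$, and let $b$ be the number of members of ${\cal W}_X\cup{\cal W}_Y$ that lie in them. These groups are pairwise disjoint, so $\ell\le r$. Since $|M|\ge|M_U|-b$, we get
\[
|{\cal Q}_X|+|{\cal Q}_Y|-|M|\le\bigl(|{\cal W}_X|+|{\cal W}_Y|-b+\ell\bigr)-\bigl(|M_U|-b\bigr)\le k+r ,
\]
which is (F4).

Finally, we color a node $X$. If a group $\Gamma$ contains $t_\Gamma$ members of ${\cal Q}_X$, give them the colors $1,\ldots,t_\Gamma$. This coloring is compatible with ${\cal Q}_X$. Vertices in large groups have color $1$, and contribute at most $n$ to the weight. The small groups contribute at most
\[
\sum_{\Gamma\text{ small}}|\Gamma|\,t_\Gamma\le\frac{n}{r+1}\cdot k<\frac n\eps .
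\]
Hence the weight is at most $2n/\eps$.
\qed
\end{proof}

\begin{theorem}
\label{thm:approx}
Given a graph $G$ and a rational number $0<\eps\le1$, an expression of $G$ with at most $(1+\eps)\,\cw(G)$ labels can be computed in time $(2/\eps)^{O(n)}$.
\end{theorem}

\begin{proof}
Let $w=\lfloor 2n/\eps\rfloor$, so that $w\ge2n$. A set $X$ has $\binom{w}{|X|}$ colorings of weight at most $w$, because such a coloring is determined by its sequence of partial sums. They can be enumerated with polynomial delay, and their number is at most $\binom wn\le(2e/\eps)^n$.

For $k=1,2,\ldots,n$ we do the following. Let ${\mathbb F}(X)$ contain the partition into monochromatic components of every coloring of $X$ of weight at most $w$, provided that it has at most $k$ members. Apply Lemma~\ref{lem:dp} with $k+\lfloor\eps k\rfloor\le 2n$ in place of $k$, and stop as soon as an expression is found. By Lemma~\ref{lem:light}, this happens for some $k\le\cw(G)$. The running time is $3^n\,2^{28n}(2e/\eps)^{3n}n^{O(1)}=(2/\eps)^{O(n)}$.
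\qed
\end{proof}

\section{Solving {\sc Clique-Width} exactly}
\label{sec:exact}

The algorithm of Section~\ref{sec:approx} loses labels only because it ignores the witness sets in large groups. We now keep these sets, but enlarge them to regions that have a short description. The idea is that the precise contents of a witness set matter only up to the next union at which it shares its label with a set from the other operand. A single vertex of that other set tells us what will be required there.

For $X\subseteq V$ and $y\in V\setminus X$, define
\[
C_X(y)=\{u\in X\mid N(y)\cap X\subseteq N(u)\}.
\]
We also use an extra symbol $\bot$, and put $C_X(\bot)=X$. A region of $X$ is {\em simple} if it equals $\Gamma\cap C_X(y)$ for a group $\Gamma$ of $X$ and some $y\in(V\setminus X)\cup\{\bot\}$. A set $X$ has at most $n(n+1)$ simple regions.

\begin{lemma}
\label{lem:simple}
Let $\cw(G)\le k$, and let $s\ge0$ be an integer. There is a $k$-plan in which the guide of every node $X$ has at most $k$ members and satisfies the following. The members that lie in a group of size at most $s$ partition that group, and all other members are simple regions of $X$.
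\end{lemma}

\begin{proof}
Fix a $k$-expression of $G$. Witness sets of different nodes are regarded as different objects. Going down from the root, we assign to every $W\in{\cal W}_X$ an element $y(W)\in(V\setminus X)\cup\{\bot\}$ such that $W\subseteq C_X(y(W))$. For the root, put $y(V)=\bot$. Now let $X$ have parent $U$ and sibling $Y$, and let $W\in{\cal W}_X$.
\begin{itemize}
\item If $M_U$ matches $W$ with a set $Z\in{\cal W}_Y$, let $y(W)$ be any vertex of $Z$. Then $W\subseteq C_X(y(W))$ by Observation~\ref{obs:witness}(4).
\item Otherwise, let $y(W)=y(W^+)$. Then $W\subseteq C_U(y(W))\cap X\subseteq C_X(y(W))$.
\end{itemize}
Let $h(W)$ be the intersection of $C_X(y(W))$ with the group of $X$ that contains $W$. This is a simple region containing $W$. We claim that
\begin{equation}
\label{eq:nested}
h(W)\subseteq h(W^+).
\end{equation}
Take $u\in h(W)$ and $x\in W$, and let $z=y(W^+)$. The vertices $u$ and $x$ lie in the same group of $X$, and hence in the same group of $U$. This proves the claim if $z=\bot$. Otherwise we must show that $N(z)\cap U\subseteq N(u)$. Since $x\in W^+\subseteq C_U(z)$, we have
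\[
N(z)\cap Y\subseteq N(x)\cap Y=N(u)\cap Y .
\]
If $W$ is unmatched, then $y(W)=z$, and so $N(z)\cap X\subseteq N(u)$. If $W$ is matched with $Z$, then $y(W)\in Z\subseteq W^+\subseteq C_U(z)$, and so
\[
N(z)\cap X\subseteq N(y(W))\cap X\subseteq N(u).
\]
This proves (\ref{eq:nested}).

For $W\in{\cal W}_X$, put $W^*=W$ if the group of $X$ containing $W$ has at most $s$ vertices, and put $W^*=h(W)$ otherwise. Give $X$ the guide that consists of all the sets $W^*$. It has the form stated in the lemma. It remains to verify (F1)--(F4) at an inner node $U$ with children $X$ and $Y$, for the matching $\{(W^*,Z^*)\mid(W,Z)\in M_U\}$.

Let $W\in{\cal W}_X$. If the group of $U$ containing $W^+$ has at most $s$ vertices, then so has the group of $X$ containing $W$, and $W^*=W\subseteq W^+=(W^+)^*$. Otherwise, $W^*\subseteq h(W)\subseteq h(W^+)=(W^+)^*$ by (\ref{eq:nested}). The same holds for the members of ${\cal W}_Y$, which gives (F1).

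Let $(W,Z)\in M_U$. The region $Z^*$ of $Y$ contains $y(W)$, so $N(Z^*)\cap X=N(y(W))\cap X$. As $W^*\subseteq C_X(y(W))$, the set $W^*$ is complete to $N(Z^*)\cap X$. Symmetrically, $Z^*$ is complete to $N(W^*)\cap Y$. Both sets lie in $(W^+)^*$, since $W^+=Z^+$. This gives (F2). The relation $\sim$ depends only on the groups, so (F3) and (F4) follow from items (5) and (3) of Observation~\ref{obs:witness}.
\qed
\end{proof}

\begin{theorem}
\label{thm:exact}
{\sc Clique-Width} can be solved in time $3^n\,n^{O(k)}$. For a {\sc yes}-instance, a $k$-expression is found within the same time.
\end{theorem}

\begin{proof}
We may assume that $k\le n$. Let ${\mathbb F}(X)$ consist of all guides of $X$ that are formed by at most $k$ simple regions. There are at most $(n^2+n+1)^k$ of them. If $\cw(G)\le k$, then Lemma~\ref{lem:simple} with $s=0$ provides a $k$-plan that uses only these guides. Lemma~\ref{lem:dp} finds a $k$-expression in this case, and reports that there is no such plan otherwise.
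\qed
\end{proof}

Trying $k=1,2,\ldots$ in turn, we can thus compute the clique-width in time $2^{O(n)}$ whenever it is $O(n/\log n)$. Graphs from a fixed proper minor-closed class have pathwidth $O(\sqrt n)$ by the separator theorem~\cite{AST90}, and clique-width exceeds pathwidth by at most two~\cite{FRRS09}. On such a class the running time is $3^{n+o(n)}$.

Graphs of bounded degree, such as expanders, can have clique-width linear in $n$. For them we combine simple regions with compatible colorings.

\begin{theorem}
\label{thm:degree}
The clique-width of a graph of maximum degree $\Delta$, together with an optimal expression, can be computed in time $(\Delta+2)^{O(n)}$.
\end{theorem}

\begin{proof}
We may assume that $\Delta\ge1$. A vertex outside $X$ that has a neighbor in a group of $X$ is adjacent to the whole group. Hence a group with more than $\Delta$ vertices has no neighbors outside $X$, and $X$ has at most one such group $\Gamma$.

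Fix $k\le n$, and consider a guide of $X$ of the form given by Lemma~\ref{lem:simple} with $s=\Delta$. Its members outside $\Gamma$ are the monochromatic components of a compatible coloring with at most $\Delta$ colors. Its members inside $\Gamma$ are determined by a multiset of at most $n$ elements of $V\cup\{\bot\}$. So there are at most $\Delta^n\binom{2n+1}{n}\le(4\Delta)^n$ guides of this form, and we can list them by enumerating the colorings and the multisets. With these lists, Lemma~\ref{lem:dp} finds a $k$-expression if and only if $\cw(G)\le k$. We try $k=1,\ldots,n$.
\qed
\end{proof}

\section{Concluding remarks}

Two steps in the search for a $k$-expression appear to need factorially many trials: choosing the label classes of a vertex set, and choosing which classes share a label at a union. Theorem~\ref{thm:matching} reduces the second step to single-exponential time without any loss. For the first step, we lose nothing when the clique-width is $O(n/\log n)$ or the degree is bounded, and we lose a factor $1+\eps$ in general. We have not optimized the constants, and the bases in Theorems~\ref{thm:matching}, \ref{thm:approx} and~\ref{thm:degree} are too large for practical use.

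Our methods fall short of an exact single-exponential algorithm for all graphs. The difficult case is a node with about $\sqrt n$ groups, each split into about $\sqrt n$ witness sets. There, compatible colorings and simple regions both need $\Theta(n\log n)$ bits. We do not know whether this cost is inherent. Can the clique-width of every $n$-vertex graph be computed exactly in time $2^{O(n)}$, or at least in time $2^{o(n\log n)}$?

\begin{thebibliography}{99}

\bibitem{AST90}
N.~Alon, P.~Seymour, R.~Thomas.
A separator theorem for nonplanar graphs.
{\em J. Amer. Math. Soc.} 3, 1990.

\bibitem{AYZ95}
N.~Alon, R.~Yuster, U.~Zwick.
Color-coding.
{\em J. ACM} 42, 1995.

\bibitem{BFKKT12}
H.~L. Bodlaender, F.~V. Fomin, A.~M. C.~A. Koster, D.~Kratsch, D.~M. Thilikos.
On exact algorithms for treewidth.
{\em ACM Trans. Algorithms} 9, 2012.

\bibitem{CG84}
D.~G. Corneil, M.~K. Goldberg.
A non-factorial algorithm for canonical numbering of a graph.
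{\em J. Algorithms} 5, 1984.

\bibitem{CHLRR12}
D.~G. Corneil, M.~Habib, J.-M. Lanlignel, B.~Reed, U.~Rotics.
Polynomial-time recognition of clique-width $\le 3$ graphs.
{\em Discrete Appl. Math.} 160, 2012.

\bibitem{CHMPR15}
B.~Courcelle, P.~Heggernes, D.~Meister, C.~Papadopoulos, U.~Rotics.
A characterisation of clique-width through nested partitions.
{\em Discrete Appl. Math.} 187, 2015.

\bibitem{CMR00}
B.~Courcelle, J.~A. Makowsky, U.~Rotics.
Linear time solvable optimization problems on graphs of bounded clique-width.
{\em Theory Comput. Syst.} 33, 2000.

\bibitem{CO00}
B.~Courcelle, S.~Olariu.
Upper bounds to the clique width of graphs.
{\em Discrete Appl. Math.} 101, 2000.

\bibitem{Edm65}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
{\em J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{FRRS09}
M.~R. Fellows, F.~A. Rosamond, U.~Rotics, S.~Szeider.
Clique-width is NP-complete.
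{\em SIAM J. Discrete Math.} 23, 2009.

\bibitem{Gol83}
M.~K. Goldberg.
A nonfactorial algorithm for testing isomorphism of two graphs.
{\em Discrete Appl. Math.} 6, 1983.

\bibitem{HHLLP}
P.~Heggernes, P.~van 't Hof, B.~L\'ev\^eque, D.~Lokshtanov, C.~Paul.
Contracting graphs to paths and trees.
arXiv preprint, April 2011. Journal version in {\em Algorithmica} 68, 2014.

\bibitem{HS15}
M.~J.~H. Heule, S.~Szeider.
A SAT approach to clique-width.
{\em ACM Trans. Comput. Logic} 16, 2015.

\bibitem{Joh98}
\"O.~Johansson.
Clique-decomposition, NLC-decomposition, and modular decomposition: relationships and results for random graphs.
{\em Congr. Numer.} 132, 1998.

\bibitem{KSS15}
S.~Kiefer, P.~Schweitzer, E.~Selman.
Graphs identified by logics with counting.
In {\em Proc. MFCS}, 2015.

\bibitem{KMT23}
R.~Krithika, P.~Misra, P.~Tale.
A single exponential-time FPT algorithm for Cactus Contraction.
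{\em Theoret. Comput. Sci.}, 2023. arXiv:2505.14018.

\bibitem{Lal81}
F.~Lalonde.
Le probl\`eme d'\'etoiles pour graphes est NP-complet.
{\em Discrete Math.} 33, 1981.

\bibitem{MU10}
H.~M\"uller, R.~Urner.
On a disparity between relative cliquewidth and relative NLC-width.
{\em Discrete Appl. Math.} 158, 2010.

\bibitem{Oum09}
S.~Oum.
Computing rank-width exactly.
{\em Inform. Process. Lett.} 109, 2009.

\bibitem{OS06}
S.~Oum, P.~Seymour.
Approximating clique-width and branch-width.
{\em J. Combin. Theory Ser. B} 96, 2006.

\bibitem{Wah11}
M.~Wahlstr\"om.
New plain-exponential time classes for graph homomorphism.
{\em Theory Comput. Syst.} 49, 2011.

\bibitem{ZKT85}
V.~N. Zemlyachenko, N.~M. Korneenko, R.~I. Tyshkevich.
Graph isomorphism problem.
{\em J. Soviet Math.} 29, 1985.

\end{thebibliography}

\end{document}
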